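\documentclass[10pt]{amsart}

\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\lra}{\longrightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A dense amalgam of symplectomorphisms]{A dense amalgam in the group of symplectomorphisms of $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the two spheres have different areas, the group of symplectomorphisms of $S^2\times S^2$ contains the compact groups $SO(3)\times SO(3)$ and $S^1\times SO(3)$. We prove that the subgroup they generate is their amalgam over $SO(3)$ and that it is $C^\infty$-dense. Thus the homotopy model found by Anjos and Granja for area ratios in $(1,2]$ is an actual dense subgroup. It consists of algebraic maps and is filtered by degree, like the polynomial loops in a loop group. The main step is a lower bound for the degree of a reduced word. As an application, we show that geometric quantization is an exact unitary representation of this dense subgroup.
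\end{abstract}

\maketitle

\section{Introduction}

For a real number $\lambda\geq 1$, write $M_\lambda$ for the symplectic product of two spheres whose areas are in the ratio $\lambda:1$, and $G_\lambda$ for its group of symplectomorphisms, with the $C^\infty$ topology.

The homotopy type of $G_\lambda$ is governed by its compact subgroups. By Gromov \cite{Gr}, the identity component of $G_1$ retracts to the rotation group $K_0=SO(3)\times SO(3)$. For $\lambda>1$ a second compact subgroup $K_1=S^1\times SO(3)$ appears. It meets $K_0$ in the diagonal $\Delta\cong SO(3)$, so we have a square of inclusions
\[
\xymatrix{
\Delta \ar[r] \ar[d] & K_0 \ar[d]\\
K_1 \ar[r] & G_\lambda .
}
\]
Let $P=K_0\amalg_\Delta K_1$ be the amalgam, a topological group which does not depend on $\lambda$. The square induces a continuous homomorphism
\begin{equation}
\label{pi}
\pi:P\lra G_\lambda .
\end{equation}
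Building on \cite{Ab,AM,An}, Anjos and Granja \cite[Theorem 1.1]{AG} proved that $\pi$ is a weak equivalence for $1<\lambda\leq 2$. Abreu, Granja and Kitchloo \cite{AGK} later described $BG_\lambda$, for every $\lambda$, as an iterated homotopy pushout.

It was proposed in \cite{AG} that these results should be compared with the theory of infinite dimensional algebraic groups. In that theory the homotopy decompositions \cite{Ki} come from statements about the groups themselves. The unitary form of a Kac--Moody group \emph{is} an amalgam of compact subgroups \cite{KP}. In the affine case, this amalgam is a central extension of the group of polynomial loops in a compact simply connected Lie group. The polynomial loops are filtered by degree, are dense in the smooth loops, and have the same homotopy type \cite{GR,PS}. For $G_\lambda$ only the analogue of the last property was known. A weak equivalence can have a large kernel and a small image, and the holomorphic curve methods of the papers above do not control either one. Our aim is to supply the other properties.

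We will see that the circle $\{r_\theta\}\subset K_1$ is given by an explicit formula involving one square root. Consequently the subgroup $\Gamma_\lambda=\pi(P)$ generated by $K_0$ and $K_1$ consists of algebraic maps, and each of these has a \emph{degree} (Definition \ref{degree}). The identity has degree $1$. The \emph{length} of $p\in P$ is the least $n\geq 0$ for which one can write
\begin{equation}
\label{word}
p=g_n\,r_{\theta_n}\,g_{n-1}\cdots g_1\,r_{\theta_1}\,g_0,\qquad g_k\in K_0 .
\end{equation}
A map $B\to G_\lambda$ \emph{comes from $P$} if it is the composite of $\pi$ with a continuous map $B\to P$. Our main result is the following.

\begin{thm}
\label{main}
Let $\lambda>1$.
\begin{enumerate}[(i)]
\item The homomorphism \eqref{pi} is injective. More precisely, if $p\in P$ has length $n$, then
\[ 2n^2+1\ \leq\ \deg \pi(p)\ \leq\ 3^n . \]
\item Its image $\Gamma_\lambda$ is dense in $G_\lambda$.
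\item A map from a finite CW complex to $G_\lambda$ is a uniform $C^\infty$ limit of maps coming from $P$ if and only if it is homotopic to a map coming from $P$. All maps from finite CW complexes are such limits if and only if $\lambda\leq 2$.
\end{enumerate}
\end{thm}

By (i), the topology of the amalgam is the direct limit topology which the degree defines on $\Gamma_\lambda$ (Corollary \ref{ind}). So for $1<\lambda\leq2$ the pair $\Gamma_\lambda\subset G_\lambda$ has all the properties of polynomial and smooth loops listed above.

The analogy extends to representations. The group $G_\lambda$ is simple \cite{Ba} and has no nontrivial continuous finite dimensional representation. Accordingly, the quantization of Hamiltonian diffeomorphisms is in general only an asymptotic projective representation, and one has to pass to the universal cover (see \cite{CP}). Theorem \ref{main} implies that on the dense subgroup $\Gamma_\lambda$ it can be made into a true unitary representation (Theorem \ref{quant}). It also gives faithful actions of $P$ on closed symplectic manifolds of every even dimension at least four (Corollary \ref{higher}).

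The main work is in statement (i). There is no room for a general position argument, since $K_0$ and $\Delta$ determine $K_1$ (Lemma \ref{circle}). Instead we continue a word analytically to the complexification of $M_\lambda$ and count its poles. Each letter $r_\theta$ creates poles, and the problem is to limit how many of them are removed by later letters. Here the symplectic form intervenes: it prevents two action variables from vanishing along the same divisor (Lemma \ref{uncertainty}). Degree growth is the classical way to exclude relations among polynomial automorphisms of the plane (see \cite{FM}), and the balancing of zeros against poles is in the spirit of Halburd's method for discrete equations \cite{Ha}. Statements (ii) and (iii) follow from a Lie algebra computation, by an approximation scheme of Anders\'en--Lempert type as in \cite{DW,BT}.

We do not compute any new homotopy type. The weak equivalence for $\lambda\leq 2$ is quoted from \cite{AG}. For $\lambda>2$, statement (iii) shows that the dense amalgam misses part of the topology of $G_\lambda$, and we do not know a comparable group which captures all of it.

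\subsection{Organization of the paper}
Section 2 gives explicit formulas for the compact subgroups and defines the degree. In section 3 we estimate the poles of a word, first along one divisor and then globally. In section 4 we prove the approximation statements and complete the proof of Theorem \ref{main}. Section 5 contains the applications.

\section{Algebraic symplectomorphisms.}

In this section we fix a model for $M_\lambda$, write its symplectic form in algebraic action-angle coordinates, and recall what we need about valuations. Throughout, $\lambda>1$.

\subsection{The compact subgroups}
We take
\[ M=M_\lambda=\{(x,y)\in\R^3\times\R^3 \mid x\cdot x=\lambda^2,\ y\cdot y=1\} \]
with the form
\[ \omega\big((\xi,\eta),(\xi',\eta')\big)=\lambda^{-2}\det(x,\xi,\xi')+\det(y,\eta,\eta'). \]
The two spheres have areas $4\pi\lambda$ and $4\pi$. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=dH$. For a unit vector $s$, the functions $s\cdot x$ and $s\cdot y$ generate, on the two factors, the rotations
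\begin{equation}
\label{rodrigues}
R(s,\theta)\xi=\cos\theta\,\xi+(1-\cos\theta)(s\cdot\xi)\,s+\sin\theta\;s\times\xi .
\end{equation}
Set
\[ \mu=x+y,\qquad \rho=\sqrt{\mu\cdot\mu},\qquad w=x\times y=x\times\mu . \]
Thus $\mu$ is the moment map of $\Delta$, and
\begin{equation}
\label{scalars}
\rho^2=\lambda^2+1+2\,x\cdot y,\qquad 2\,x\cdot\mu=\rho^2+\lambda^2-1 .
\end{equation}
For a unit vector $s$, expanding the Gram determinant of $x,\mu,s$ gives
\begin{equation}
\label{gram}
(s\cdot w)^2=\lambda^2\rho^2-(x\cdot\mu)^2-\rho^2(s\cdot x)^2-\lambda^2(s\cdot\mu)^2+2(x\cdot\mu)(s\cdot x)(s\cdot\mu).
\end{equation}

Since $\rho\geq\lambda-1>0$, the function $\rho$ is real analytic. We have $d\rho=(\mu/\rho)\cdot d\mu$, so its Hamiltonian flow $r_\theta$ rotates $x$ and $y$ through the angle $\theta$ about $\mu$. This is the Thimm circle action of \cite{GS}, or the bending flow of \cite{KM}. By \eqref{rodrigues}, $r_\theta(x,y)=(x',y')$ where
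\begin{equation}
\label{bend}
x'=\cos\theta\;x+(1-\cos\theta)\,\frac{\rho^2+\lambda^2-1}{2\rho^2}\,\mu-\frac{\sin\theta}{\rho}\,w,\qquad y'=\mu-x' .
\end{equation}
This circle commutes with $\Delta$ and preserves $\mu$ and $\rho$. The next lemma shows that it is the circle factor of the group $K_1$ of \cite{AG}.

\begin{lemma}
\label{circle}
The only circle subgroup of $G_\lambda$ which commutes with $\Delta$ is $\{r_\theta\}$.
\end{lemma}
\begin{proof}
Such a circle is generated by a $\Delta$-invariant Hamiltonian $H$ with $2\pi$-periodic flow. On the connected dense open set $\{w\neq0\}$ the $\Delta$-orbits are the level sets of $\rho$, so there $H=h(\rho)$ and the flow of $H$ is $r_{th'(\rho)}$. The circle $\{r_\theta\}$ acts freely on this set. Hence $h'$ takes integer values and is constant.
\end{proof}

\subsection{Action-angle coordinates}
Let $X\subset\C^6$ be defined by the same two equations as $M$, with the dot product extended bilinearly. It is a smooth irreducible variety, $M$ is Zariski dense in $X$, and $\omega$ extends to an algebraic symplectic form on $X$. The function field $F=\C(X)$ is therefore a subfield of $\mathcal M$, the field of fractions of the ring of complex valued real analytic functions on $M$.

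The following coordinates are the Andoyer variables of classical mechanics.

\begin{lemma}
\label{andoyer}
Let $s\in\R^3$ be a unit vector. There are nonzero $A_1,A_2\in F(\rho)$ such that, on a dense open subset of $M$,
\[ 2i\,\omega=\frac{dA_1}{A_1}\wedge d(s\cdot\mu)+\frac{dA_2}{A_2}\wedge d\rho . \]
\end{lemma}
\begin{proof}
We may assume that $s=e_3$, and we work where $w\neq0$ and $s\times\mu\neq0$. Let $\hat\mu,\hat w,\nu$ be the unit vectors along $\mu$, $w$ and $s\times\mu$. The frame $f=(\hat w,\hat\mu\times\hat w,\hat\mu)\in SO(3)$ is $\Delta$-equivariant. Define the $\R^3$-valued $1$-form $\Omega$ by $df=\Omega\times f$ and put $\beta=\mu\cdot\Omega$.

The form $\beta$ is $\Delta$-invariant. Its value on the vector field $\xi_M$ generated by $\xi\in\R^3$ is $\xi\cdot\mu$. Cartan's formula gives $\iota_{\xi_M}d\beta=-d(\xi\cdot\mu)=-\iota_{\xi_M}\omega$. The $2$-form $\omega+d\beta$ thus has a kernel of dimension at least three, so it vanishes.

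In Euler angles, $f=R(e_3,\varphi)R(e_1,\vartheta)R(e_3,\psi)$ and $\Omega=s\,d\varphi+\nu\,d\vartheta+\hat\mu\,d\psi$. Hence $\beta=(s\cdot\mu)\,d\varphi+\rho\,d\psi$. Finally,
\[ \tan\varphi=-\frac{\mu_1}{\mu_2},\qquad \tan\psi=\frac{\rho\,(s\cdot w)}{w\cdot(s\times\mu)} \]
lie in $F(\rho)$, so we can take $A_1=e^{2i\varphi}$ and $A_2=e^{2i\psi}$.
\end{proof}

\subsection{Valuations and the degree}
A reference for this subsection is \cite[Chapter 1]{BG}. The closure of $X$ in $\mathbb P^6$ is the complete intersection
\[ \overline X=\{[x:y:t]\mid x\cdot x=\lambda^2t^2,\ y\cdot y=t^2\}. \]
It is singular only along two conics, so it is normal. Its hyperplane section at infinity $Y_\infty=\{t=x\cdot x=y\cdot y=0\}$ is reduced and irreducible of degree $4$.

Let $E\subset\mathcal M$ be a finite extension of $F$. By a \emph{place} of $E$ we mean a valuation $v:E^*\to\Q$ whose restriction to $F$ is the order of vanishing $\ord_Y$ along a prime divisor $Y\subset\overline X$. The place is \emph{infinite} if $Y=Y_\infty$ and \emph{finite} otherwise. We write $|f|_v=\exp(-v(f))$. This absolute value is ultrametric and equals $1$ on $\C^*$. For a vector with entries in $E$, we write $\|\cdot\|_v$ for the largest absolute value of an entry. We give $v$ the weight
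\[ c_v=\frac{\deg Y}{4}\cdot\frac{[E_v:F_Y]}{[E:F]}, \]
where $E_v$ and $F_Y$ are the completions. The weights of the infinite places add up to $1$. Since a principal divisor on $\overline X$ has degree zero, we have the product formula
\begin{equation}
\label{product}
\sum_v c_v\log|f|_v=0\qquad\text{for } f\in E^* .
\end{equation}

\begin{defn}
\label{degree}
A real analytic diffeomorphism $z:M\to M$ is \emph{algebraic} if its six coordinates lie in a finite extension $E\subset\mathcal M$ of $F$. Its \emph{degree} is
\[ \deg z=\sum_v c_v\log\|z\|_v . \]
\end{defn}

This is the Weil height of $z$, and it does not depend on the choice of $E$. Every term is nonnegative, because the equation $y\cdot y=1$ forces $\|z\|_v\geq1$. The identity has degree $1$. If $z$ is algebraic and $g\in K_0$, then $gz$ is algebraic and $\|gz\|_v=\|z\|_v$. By \eqref{bend}, $r_\theta z$ is also algebraic. So all elements of $\Gamma_\lambda$ are algebraic.

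\section{The poles of a word.}

In this section we prove the inequalities of Theorem \ref{main}(i). When an algebraic diffeomorphism $z$ has been fixed, the letters $x,y,\mu,w,\rho$ stand for the composites of these functions with $z$. We write $\rho(z)$ if $z$ has to be specified. The field $E$ is always taken large enough to contain the finitely many functions under discussion. The identities \eqref{scalars}, \eqref{gram} and \eqref{bend} then hold over $E$.

\subsection{Estimates at one place}
Fix a place $v$ and omit it from the notation. The first lemma is the only point in the proof of Theorem \ref{main}(i) where the symplectic form is used.

\begin{lemma}
\label{uncertainty}
Let $z$ be an algebraic symplectomorphism and $v$ a finite place with $|\rho|<1$. Then $|s\cdot\mu|\geq1$ for every unit vector $s\in\R^3$. In particular $\|\mu\|\geq1$.
\end{lemma}
\begin{proof}
Let $Y\subset X$ be the divisor below $v$. Choose $t_1,\dots,t_4$ in the local ring $\mathcal O_{X,Y}$ such that $t_4$ is a uniformizer and $dt_1,\dots,dt_4$ is a basis of the module of differentials. Let $\partial_1,\dots,\partial_4$ be the dual vector fields. Differentiation along them defines derivations of $\mathcal M$. These preserve $F$, and therefore also its algebraic extension $E$.

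The Pfaffian of the matrix $\omega(\partial_i,\partial_j)$ is a unit of $\mathcal O_{X,Y}$, and each of its three terms has a factor with $i,j\leq3$. After reordering $t_1,t_2,t_3$ we may therefore assume that
\begin{equation}
\label{unit}
|\omega(\partial_1,\partial_2)|=1 .
\end{equation}

The restrictions of $t_1,t_2,t_3$ to $Y$ are algebraically independent, so $v$ restricts to the $t_4$-adic valuation on $\C(t_1,\dots,t_4)$. By Puiseux's theorem, the valued field $E$ embeds over $\C(t_1,\dots,t_4)$ in the field of Puiseux series in $t_4$ with coefficients in the algebraic closure of $\C(t_1,t_2,t_3)$. A derivation extends in only one way to an algebraic extension, so $\partial_1$ and $\partial_2$ act on these series coefficient by coefficient. It follows that
\begin{equation}
\label{bounded}
|\partial_i f|\leq|f|\qquad\text{for } f\in E,\ i=1,2 .
\end{equation}

Now pull back the identity of Lemma \ref{andoyer} by $z$ and evaluate it on $(\partial_1,\partial_2)$. As $z^*\omega=\omega$, the left side has absolute value $1$ by \eqref{unit}. The functions $A_1\circ z$ and $A_2\circ z$ are nonzero elements of $E$, so by \eqref{bounded} their logarithmic derivatives have absolute value at most $1$. The right side therefore has absolute value at most $\max(|s\cdot\mu|,|\rho|)$. Since $|\rho|<1$, we get $|s\cdot\mu|\geq1$.
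\end{proof}

The quantity we will follow along a word is
\[ u(z)=u_v(z)=\log\frac{\|z\|}{\|\mu\|}\ \geq 0 . \]
It measures how far the poles of $x$ and $y$ cancel in their sum. Note that $\|z\|=\max(\|x\|,\|\mu\|)$ and $|\rho|\leq\|\mu\|\leq\|z\|$. Letting $s$ run through the standard basis in \eqref{gram}, and using \eqref{scalars}, we obtain
\begin{equation}
\label{wbound}
\|w\|\leq\max(1,|\rho|)\,\|z\| .
\end{equation}

The next two lemmas go in opposite directions. A zero of $\rho$ forces cancellation on one side or the other of a letter $r_\theta$. In turn, this cancellation forces a pole of $\rho$ on the far side of the adjacent letter of $K_0$.

\begin{lemma}
\label{bending}
Let $z$ be an algebraic diffeomorphism and $z'=r_\theta z$ with $\theta\notin2\pi\Z$.
\begin{enumerate}[(a)]
\item $\|z'\|\leq\max(1,|\rho|^{-2})\,\|z\|$.
\item If $|\rho|<1$, then $u(z)+u(z')\geq-2\log|\rho|$.
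\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{bend} and \eqref{wbound}.

For (b), put $\delta=-\log|\rho|>0$. Since $\lambda\neq1$ and $\cos\theta\neq1$, the coefficient of $\mu$ in the formula \eqref{bend} for $x'$ has absolute value $|\rho|^{-2}$. Solving for that term and using \eqref{wbound}, we find
\[ |\rho|^{-2}\|\mu\|\leq\max\big(\|z'\|,\ |\rho|^{-1}\|z\|\big). \]
The maps $z$ and $z'$ have the same $\mu$ and $\rho$, so this says that $u(z')\geq2\delta$ or $u(z)\geq\delta$. As $z=r_{-\theta}z'$, we also have $u(z)\geq2\delta$ or $u(z')\geq\delta$. Both numbers are nonnegative, so in every case their sum is at least $2\delta$.
\end{proof}

\begin{lemma}
\label{twisting}
Let $z$ be an algebraic symplectomorphism and $v$ a finite place with $|\rho(z)|<1$. Then for every $g\in K_0\setminus\Delta$,
\[ \log^+|\rho(gz)|\geq u(z), \]
where $\log^+=\max(\log,0)$.
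\end{lemma}
\begin{proof}
We may assume that $u=u(z)>0$. Write $g=(g',g'')$ and $a=(g')^{-1}g''=R(s,\alpha)$, so that $\cos\alpha\neq1$. Put $m=s\cdot\mu$. By Lemma \ref{uncertainty},
\[ 1\leq|m|\leq\|\mu\|<\|x\|=e^u\|\mu\| . \]
By \eqref{scalars}, $|x\cdot y|\leq1$ and $|x\cdot\mu|\leq1$. If we apply \eqref{gram} to a standard basis vector, every term on the right has absolute value strictly less than $\|x\|^2$. Hence $\|w\|<\|x\|\leq\|mx\|$. In the identity
\[ s\times w=m\,x-(s\cdot x)\,\mu \]
the two terms on the right must therefore have the same norm. This gives
\[ |s\cdot x|=e^u|m|>|m|\geq1 . \]
It follows that $s\cdot y=m-s\cdot x$ has the same absolute value as $s\cdot x$. It also follows, from \eqref{gram}, that $|s\cdot w|\leq|s\cdot x|$. Now \eqref{rodrigues} gives
\[ x\cdot ay=\cos\alpha\;x\cdot y+(1-\cos\alpha)(s\cdot x)(s\cdot y)-\sin\alpha\;s\cdot w , \]
and the middle term is strictly larger than the other two. So $|x\cdot ay|=|s\cdot x|^2\geq e^{2u}>1$. Since $\rho(gz)^2=\lambda^2+1+2\,x\cdot ay$, we conclude that $|\rho(gz)|\geq e^u$.
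\end{proof}

It remains to consider the infinite places.

\begin{lemma}
\label{infinity}
If $z\in\Gamma_\lambda$ and $v$ is infinite, then $\log|\rho(z)|=1$.
\end{lemma}
\begin{proof}
Choose $\tau\in F$ with $v(\tau)=1$. Call $z$ \emph{generic} if $\log\|z\|=1$ and the ratios of the coordinates of the residue class $\bar z=(\bar x,\bar y)$ of $\tau z$ generate a field of transcendence degree $3$ over $\C$. In that case $[\bar z]$ is a generic point of the threefold $Y_\infty$. So $\bar x\cdot\bar y\neq0$, and $\log|\rho|=1$ by \eqref{scalars}. The identity is generic, and $K_0$ takes generic maps to generic maps. It suffices to prove the same for $r_\theta$.

Let $z$ be generic and $z'=r_\theta z$. As $\|\mu/\rho\|\leq1$, the entries of $R=R(\mu/\rho,\theta)$ and of $R^{-1}$ lie in the valuation ring. So $\|z'\|=\|z\|$ and $\bar z=\bar R^{-1}\bar z'$. The entries of $\bar R^{-1}$ are polynomials in $\bar\mu/\sqrt{\bar\mu\cdot\bar\mu}$, where $\bar\mu=\bar x'+\bar y'$. Hence the ratios of the coordinates of $\bar z$ are algebraic over the field generated by those of $\bar z'$. The latter field therefore has transcendence degree $3$, and $z'$ is generic.
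\end{proof}

\subsection{Summing over the places}
We say that the word \eqref{word} is \emph{reduced} if $\theta_k\notin2\pi\Z$ for all $k$ and $g_k\notin\Delta$ for $0<k<n$.

\begin{thm}
\label{growth}
Let $\phi\in\Gamma_\lambda$ be the symplectomorphism given by a reduced word \eqref{word}. Then $2n^2+1\leq\deg\phi\leq3^n$.
\end{thm}
\begin{proof}
This is clear for $n=0$, so let $n\geq1$. Define the partial products
\[ z_1=g_0,\qquad z_k'=r_{\theta_k}z_k,\qquad z_{k+1}=g_kz_k' , \]
so that $\phi=z_{n+1}$. For $1\leq k\leq n$, put $\rho_k=\rho(z_k)=\rho(z_k')$ and let $S_k$ be the finite set of places with $|\rho_k|_v<1$. By Lemma \ref{infinity}, $S_k$ contains no infinite place. Set
\[ h_k=\sum_v c_v\log^+|\rho_k|_v,\qquad
a_k=\sum_{v\in S_k}c_v\,u_v(z_k'),\qquad
b_k=\sum_{v\in S_k}c_v\,u_v(z_k), \]
and $a_0=0$. The product formula \eqref{product} says that
\begin{equation}
\label{zeros}
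h_k=-\sum_{v\in S_k}c_v\log|\rho_k|_v .
\end{equation}

We have $h_k\leq\deg z_k$, because $|\rho_k|_v\leq\|z_k\|_v$. By Lemma \ref{bending}(a) and \eqref{zeros},
\[ \deg z_{k+1}=\deg z_k'\leq\deg z_k+2h_k\leq3\deg z_k . \]
This proves the upper bound.

For the lower bound we use three inequalities:
\begin{align}
a_k+b_k&\geq2h_k && (1\leq k\leq n), \label{one}\\
h_k&\geq1+a_{k-1} && (1\leq k\leq n), \label{two}\\
h_k&\geq1+b_{k+1} && (1\leq k< n). \label{three}
\end{align}
The first is Lemma \ref{bending}(b) combined with \eqref{zeros}. For the other two, note that the infinite places contribute $1$ to $h_k$, by Lemma \ref{infinity}. If $k>1$, the places in $S_{k-1}$ contribute at least $a_{k-1}$, by Lemma \ref{twisting} applied to $z_{k-1}'$ and $g_{k-1}$. If $k<n$, the places in $S_{k+1}$ contribute at least $b_{k+1}$, by the same lemma applied to $z_{k+1}$ and $g_k^{-1}$.

Moreover $b_1=0$. Indeed $z_1$ is linear, so $\|z_1\|_v=1$ at every finite place, while $\|\mu(z_1)\|_v\geq1$ on $S_1$ by Lemma \ref{uncertainty}.

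Adding \eqref{two} and \eqref{three} and using \eqref{one}, we get
\[ a_k-b_{k+1}\geq(a_{k-1}-b_k)+2\qquad(1\leq k<n). \]
As $a_0-b_1=0$, it follows that $a_{k-1}-b_k\geq2(k-1)$ for $1\leq k\leq n$. Then \eqref{one} and \eqref{two} give
\[ a_k\geq2+a_{k-1}+(a_{k-1}-b_k)\geq a_{k-1}+2k . \]
So $a_k\geq k(k+1)$ for $0\leq k\leq n$.

Finally, $\log\|z_n'\|_v\geq\log^+|\rho_n|_v$ at the places outside $S_n$. At the places in $S_n$ we have $\log\|z_n'\|_v\geq u_v(z_n')$, by Lemma \ref{uncertainty}. Hence
\[ \deg\phi=\deg z_n'\geq h_n+a_n\geq1+a_{n-1}+a_n\geq2n^2+1 . \qedhere \]
\end{proof}

\section{Density of the amalgam.}

We begin with the infinitesimal statement.

\begin{lemma}
\label{lie}
Let $\mathfrak h\subset C^\infty(M)$ be a closed $K_0$-invariant Lie subalgebra for the Poisson bracket. If $\mathfrak h$ contains $\rho$, the constants and the coordinates $x_i,y_j$, then $\mathfrak h=C^\infty(M)$.
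\end{lemma}
\begin{proof}
The functions $x_iy_j$ span an irreducible representation of $K_0$ which occurs exactly once in $C^\infty(M)$. The component of $\rho$ in it is an integral of translates of $\rho$, so it lies in $\mathfrak h$. This component is nonzero: $x\cdot y$ has mean zero and $\rho$ is a strictly increasing function of it, so $\int_M\rho\,(x\cdot y)\,\omega^2>0$. Thus $x_iy_j\in\mathfrak h$.

We have $\{x_1y_3^k,\,x_2y_3\}=\pm\,x_3y_3^{k+1}$. By induction, and by invariance under rotations of $x$, all the $x_iy_3^k$ lie in $\mathfrak h$. The rotations of the functions $y_3^k$ with $k\geq1$ span all polynomials in $y$, including the constants because $y\cdot y=1$. So $x_i\,g(y)\in\mathfrak h$ for every polynomial $g$. In the same way $f(x)\,y_j\in\mathfrak h$ for every polynomial $f$. Next,
\[ \{f(x)\,y_3,\ x_i\,y_3^{k-1}\}=\{f,x_i\}\,y_3^k , \]
and the brackets $\{f,x_i\}$ span the polynomials in $x$ of mean zero. Hence $f(x)g(y)\in\mathfrak h$ whenever $f$ has mean zero, and by symmetry whenever $g$ has mean zero. So $\mathfrak h$ contains all polynomials, and these are dense in $C^\infty(M)$.
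\end{proof}

Let $B$ be a finite CW complex. Let $\mathcal G$ be the topological group of continuous maps $B\to G_\lambda$, with the topology of uniform $C^\infty$ convergence. The maps coming from $P$ form a subgroup, whose closure we denote by $\mathcal P$.

\begin{prop}
\label{approx}
The path component of the identity in $\mathcal G$ is open and is contained in $\mathcal P$.
\end{prop}
\begin{proof}
Let $\mathcal H$ be the space of continuous maps $B\to C^\infty(M)$. Each $H\in\mathcal H$ has a flow $\phi^t_H\in\mathcal G$, which depends continuously on $H$. We use two standard limits in $\mathcal G$ (cf.\ \cite{BT,DW}). The first is the Trotter formula
\[ \phi^t_{H+H'}=\lim_{n\to\infty}\big(\phi^{t/n}_H\phi^{t/n}_{H'}\big)^n . \]
The second says that the time one map of a continuous path $H_t$ in $\mathcal H$ is
\begin{equation}
\label{euler}
\lim_{n\to\infty}\phi^{1/n}_{H_{1}}\cdots\phi^{1/n}_{H_{2/n}}\,\phi^{1/n}_{H_{1/n}} .
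\end{equation}
Both express the convergence of one step methods for ordinary differential equations. Convergence of the derivatives follows by applying the same statement to the prolongations of the vector fields to jet bundles.

Let $\mathfrak g$ be the set of $H\in\mathcal H$ such that $\phi^t_H\in\mathcal P$ for all $t$. By the Trotter formula it is a closed linear subspace. If $H,H'\in\mathfrak g$, then $H\circ\phi^t_{H'}\in\mathfrak g$, as its flow is conjugate in $\mathcal P$ to that of $H$. Differentiating at $t=0$ shows that $\mathfrak g$ is a Lie algebra.

Let $\mathfrak h$ be the set of $h\in C^\infty(M)$ such that $\chi h\in\mathfrak g$ for all continuous $\chi:B\to\R$. It is a closed $K_0$-invariant Lie subalgebra. It contains $x_i$, $y_j$, $\rho$ and the constants, because for these $h$ the flow of $\chi h$ takes values in $K_0$ or in $K_1$. By Lemma \ref{lie}, $\mathfrak h=C^\infty(M)$. Partitions of unity on $B$ show that the products $\chi h$ span a dense subspace of $\mathcal H$, so $\mathfrak g=\mathcal H$. By \eqref{euler}, $\mathcal P$ contains the time one map of every continuous path in $\mathcal H$.

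Weinstein's chart \cite[Chapter 10]{MS} identifies a neighborhood $\mathcal U$ of the identity in $G_\lambda$ with a convex neighborhood of $0$ in the space of closed $1$-forms on $M$. As $H^1(M;\R)=0$, the radial contraction exhibits every map $B\to\mathcal U$ as such a time one map. These maps form a neighborhood of the identity in $\mathcal G$ which is path connected and lies in $\mathcal P$. The subgroup they generate is open and path connected, so it is the path component of the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Since $\Delta$ commutes with the circle, an expression \eqref{word} of minimal length is reduced. So Theorem \ref{growth} gives the inequalities. If $\pi(p)$ is the identity, then its degree is $1$ and $p$ has length $0$. Thus $p\in K_0$, and $K_0$ acts faithfully.

(ii) The group $G_\lambda$ is path connected for $\lambda>1$ \cite{AM}. So (ii) is Proposition \ref{approx} with $B$ a point.

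(iii) By Proposition \ref{approx}, the path components of $\mathcal G$ are open and $\mathcal P$ is a union of path components. Hence $\mathcal P$ is the union of those path components which contain a map coming from $P$. This is the first assertion.

If $\lambda\leq2$, then $\pi$ is a weak equivalence \cite[Theorem 1.1]{AG}, so every path component contains such a map. Suppose instead that $\ell<\lambda\leq\ell+1$ for an integer $\ell\geq2$. By \cite{AM}, the rational homotopy groups of $G_\lambda$ are nonzero exactly in degrees $1$, $3$ and $4\ell$, and those of $G_2$ exactly in degrees $1$, $3$ and $4$. Since $P$ is weakly equivalent to $G_2$, we have $\pi_{4\ell}(P)\otimes\Q=0$. So a sphere representing an element of infinite order in $\pi_{4\ell}(G_\lambda)$ is not homotopic to a map coming from $P$.
\end{proof}

\section{Applications.}

We first note that the topological group $P$ can be read off from the maps in $\Gamma_\lambda$. Give each set $\{\phi\in\Gamma_\lambda\mid\deg\phi\leq d\}$ the $C^\infty$ topology, and give $\Gamma_\lambda$ the direct limit topology as $d\to\infty$.

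\begin{cor}
\label{ind}
With this topology, $\pi:P\to\Gamma_\lambda$ is an isomorphism of topological groups. In particular, for $1<\lambda\leq2$ the inclusion $\Gamma_\lambda\to G_\lambda$ is a weak equivalence with dense image.
\end{cor}
\begin{proof}
By its construction in \cite[Section 2]{AG}, $P$ is the direct limit of the compact sets of elements of length at most $n$. The continuous injection $\pi$ embeds each of them in the Hausdorff space $G_\lambda$. By Theorem \ref{main}(i), the filtrations of $\Gamma_\lambda$ by length and by degree are cofinal in each other, so they define the same topology.
\end{proof}

The absence of relations carries over to other manifolds.

\begin{cor}
\label{higher}
Let $SO(3)\times SO(3)$ act on a symplectic manifold $W$ with equivariant moment map $(x,y):W\to\R^3\times\R^3$. Suppose that $x+y$ vanishes nowhere, and that $x$ and $y$ are both nonzero at some point. Then the action extends to a faithful action of $P$ by Hamiltonian diffeomorphisms.
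\end{cor}
\begin{proof}
The flow of $|x+y|$ moves each point of $W$ by the diagonal rotations about the value of $x+y$ at that point. It is a circle action commuting with $\Delta$, so we get an action of $P$, for which the moment map is equivariant. The image of the moment map contains a product of two spheres of positive radii. The radii are different, because $x+y\neq0$. Up to scaling and interchanging the factors, this product is some $M_\lambda$ with $\lambda>1$, on which $P$ acts faithfully.
\end{proof}

For example, this applies to $S^2\times W'$, where $W'$ is any closed symplectic manifold with a nontrivial Hamiltonian $SO(3)$-action and the sphere has large enough area.

\subsection{Quantization}
Suppose that $\lambda$ is rational, and let $j$ run through the positive integers with $\lambda j\in\Z$. Write $W_l$ for the irreducible representation of $SO(3)$ of dimension $2l+1$. The geometric quantization of $M$ at level $j$ is the representation $V_j=W_{\lambda j}\otimes W_j$ of $K_0$. A function $f\in C^\infty(M)$ is quantized by the Berezin--Toeplitz operator
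\[ T_j(f)=\dim V_j\int_M f(x,y)\,\Pi_{(x,y)} . \]
Here the integral is taken with respect to the invariant probability measure, and $\Pi_{(x,y)}$ is the orthogonal projection onto the line of highest weight for the rotations about $x$ and $y$.

\begin{thm}
\label{quant}
The action of $K_0$ on $V_j$ extends to a unitary representation $U_j$ of the dense subgroup $\Gamma_\lambda\subset G_\lambda$, continuous in the topology of Corollary \ref{ind}, such that
\begin{equation}
\label{egorov}
\lim_{j\to\infty}\big\|U_j(\phi)\,T_j(f)\,U_j(\phi)^{-1}-T_j(f\circ\phi^{-1})\big\|=0
\end{equation}
for all $\phi\in\Gamma_\lambda$ and $f\in C^\infty(M)$. If $\phi$ is not the identity, then $U_j(\phi)$ is not a scalar for large $j$.
\end{thm}
\begin{proof}
As a representation of $\Delta$, the space $V_j$ is the sum of the $W_l$ with $(\lambda-1)j\leq l\leq(\lambda+1)j$. Let $L$ be the operator which acts on $W_l$ as multiplication by $l$. The operators $U_j(r_\theta)=e^{-i\theta L}$ form a circle commuting with $\Delta$, so we get a continuous representation of $P$. By Corollary \ref{ind}, this is a representation of $\Gamma_\lambda$.

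The estimate \eqref{egorov} is an instance of Egorov's theorem, and we check it directly. It holds exactly for $\phi\in K_0$ and is stable under composition, so we may take $\phi=r_\theta$. Write $T=T_j$, and $A\approx A'$ if $\|A-A'\|\to0$ as $j\to\infty$. Let $X_a$, for $a=1,2,3$, be the Hamiltonian vector field of $\mu_a$, and let its flow act on $V_j$ by $e^{-itJ_a}$. We use the following standard properties \cite{BMS}. The map $T$ is positive, $\|T(f)\|\leq\|f\|_\infty$, $\|T(f)\|\to\|f\|_\infty$, and
\[ T(f)T(f')\approx T(ff'),\qquad T(\mu_a)\approx J_a/j,\qquad [J_a,T(f)]=-iT(X_af). \]
The last of these is the infinitesimal form of $\Delta$-equivariance.

Put $C=(L+\frac12)/j$, so that $C\geq\lambda-1$. Since $\sum_aJ_a^2=L(L+1)$, we have $C^2\approx T(\rho)^2$, and taking positive square roots gives $C\approx T(\rho)$. Let $Z=[L,T(f)]$ and $Z'=-iT(X_\rho f)$. Using $\rho X_\rho=\sum_a\mu_aX_a$, we find
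\begin{align*}
CZ+ZC=j\,[C^2,T(f)]&=-\frac ij\sum_a\big(J_aT(X_af)+T(X_af)J_a\big)\\
&\approx-2i\,T(\rho X_\rho f)\approx CZ'+Z'C .
\end{align*}
The map $A\mapsto CA+AC$ has the inverse $A\mapsto\int_0^\infty e^{-tC}Ae^{-tC}\,dt$, whose norm is at most $1/(2\lambda-2)$. Hence $Z\approx Z'$. The same bound shows that $\|Z\|$ is at most a constant times $\|f\|_{C^1}$, uniformly in $j$.

Now let $f_\theta=f\circ r_{-\theta}$. Then
\[ \frac{d}{d\theta}\Big(e^{i\theta L}\,T(f_\theta)\,e^{-i\theta L}\Big)=e^{i\theta L}\Big(i[L,T(f_\theta)]-T(X_\rho f_\theta)\Big)e^{-i\theta L}. \]
The right side is bounded uniformly in $j$ and $\theta$, and tends to zero for each $\theta$. Integrating in $\theta$ gives \eqref{egorov}.

Finally, suppose that $U_j(\phi)$ is a scalar for infinitely many $j$. Then \eqref{egorov} and the convergence $\|T(f)\|\to\|f\|_\infty$ give $f\circ\phi^{-1}=f$ for all $f$. So $\phi$ is the identity.
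\end{proof}

\begin{thebibliography}{BMS}

\bibitem[Ab]{Ab} M. Abreu, \emph{Topology of symplectomorphism groups of $S^2\times S^2$}, Invent. Math. 131 (1998), 1--23.

\bibitem[AGK]{AGK} M. Abreu, G. Granja and N. Kitchloo, \emph{Compatible complex structures on symplectic rational ruled surfaces}, Duke Math. J. 148 (2009), 539--600.

\bibitem[AM]{AM} M. Abreu and D. McDuff, \emph{Topology of symplectomorphism groups of rational ruled surfaces}, J. Amer. Math. Soc. 13 (2000), 971--1009.

\bibitem[An]{An} S. Anjos, \emph{Homotopy type of symplectomorphism groups of $S^2\times S^2$}, Geom. Topol. 6 (2002), 195--218.

\bibitem[AG]{AG} S. Anjos and G. Granja, \emph{Homotopy decomposition of a group of symplectomorphisms of $S^2\times S^2$}, Topology 43 (2004), 599--618.

\bibitem[Ba]{Ba} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978), 174--227.

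\bibitem[BT]{BT} P. Berger and D. Turaev, \emph{Generators of groups of Hamiltonian maps}, arXiv:2210.14710.

\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BMS]{BMS} M. Bordemann, E. Meinrenken and M. Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. 165 (1994), 281--296.

\bibitem[CP]{CP} L. Charles and L. Polterovich, \emph{Asymptotic representations of Hamiltonian diffeomorphisms and quantization}, arXiv:2009.05856.

\bibitem[DW]{DW} F. Deng and E. F. Wold, \emph{Hamiltonian Carleman approximation and the density property for coadjoint orbits}, arXiv:1911.09505.

\bibitem[FM]{FM} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem[GR]{GR} H. Garland and M. S. Raghunathan, \emph{A Bruhat decomposition for the loop space of a compact group: a new approach to results of Bott}, Proc. Nat. Acad. Sci. U.S.A. 72 (1975), 4716--4717.

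\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{The Gelfand--Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. 52 (1983), 106--128.

\bibitem[Ha]{Ha} R. G. Halburd, \emph{Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A 473 (2017), 20160831.

\bibitem[KP]{KP} V. G. Kac and D. H. Peterson, \emph{Defining relations of certain infinite dimensional groups}, Ast\'erisque, num\'ero hors s\'erie (1985), 165--208.

\bibitem[KM]{KM} M. Kapovich and J. Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. 44 (1996), 479--513.

\bibitem[Ki]{Ki} N. Kitchloo, \emph{Topology of Kac--Moody groups}, Ph.D. thesis, MIT, 1998.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, 2nd edition, Oxford University Press, 1998.

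\bibitem[PS]{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
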